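\documentclass[runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{cmll}
\usepackage{proof}

\newcommand{\Sa}{\Rightarrow}
\newcommand{\limp}{\multimap}
\newcommand{\imp}{\supset}
\newcommand{\coimp}{\prec}
\newcommand{\BiILL}{\mathbf{BiILL}}
\newcommand{\FILL}{\mathbf{FILL}}
\newcommand{\BiInt}{\mathbf{BiInt}}
\newcommand{\DFL}{\mathbf{DFL}}
\newcommand{\BI}{\mathbf{BI}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\RW}{\mathbf{RW}}
\newcommand{\IK}{\mathbf{IK}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{The limits of cut-restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Cut-restriction replaces arbitrary cuts by cuts on formulas close to the endsequent. It yields the subformula property for $S5$ and bi-intuitionistic logic, and its extension to substructural logics was left open. We prove that it is impossible for full intuitionistic linear logic, the relevant logics $\RR$ and $\RW$, the logic of bunched implications, and the intuitionistic modal logic $\IK$. None of them has a sequent calculus with finitely many sound rules that has the subformula property. This remains so if proofs may use all formulas of a fixed depth over the subformulas, with conjunctions, disjunctions, tensors and pars of any length. Among the eight systems obtained from bi-intuitionistic linear logic by weakening and left or right contraction, only bi-intuitionistic logic escapes. In all eight, cuts can be restricted to combinations of subformulas by these four connectives, so it is their alternation that cannot be bounded.
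\end{abstract}

\section{Introduction}

Most applications of the sequent calculus rest on the subformula property: a provable sequent has a proof made of its own subformulas. For several prominent logics, decades of work have produced no sequent calculus with this property. This paper shows that there is none, even if the property is weakened considerably.

The oldest case is relevant logic. To accommodate the distribution of $\land$ over~$\lor$, Dunn~\cite{Dun73} and Mints~\cite{Min76} let two kinds of comma alternate to any depth. The same device underlies the logic $\BI$ of bunched implications~\cite{OHePym99}. A second case is full intuitionistic linear logic $\FILL$~\cite{HylPai93}, whose natural calculus is the linear version of Maehara's. Schellinx~\cite{Sch91} observed that it fails cut-elimination. The known repairs annotate sequents~\cite{Bie96,BraPai97} or nest them, and the latter also works for the extension $\BiILL$ by coimplication~\cite{CloDawGorTiu13}. A third case is the intuitionistic modal logic $\IK$, which is treated with labels~\cite{Sim94} or nested sequents~\cite{Str13}.

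Ciabattoni, Lang and Ramanayake~\cite{CLR22} proposed an alternative to such extensions of the formalism: keep ordinary sequents and restrict the cuts. They gave an algorithm producing analytic cuts in $S5$ and in bi-intuitionistic logic $\BiInt$, where such cuts were known to suffice~\cite{Tak92,LahAvr13,KowOno17}. Later they extended it to a large class of calculi with all structural rules~\cite{CLR23}. Their first paper ends with two questions. Can the method do without weakening and contraction? And what lies above analytic cuts? There were grounds for optimism. Formulas $\Box\lnot\Box B$ are enough for $K5$~\cite{Tak01}, and many hypersequent calculi can be traded for cuts on axioms instantiated by products of subformulas~\cite{CLR21}. Even Bierman's counterexample to cut-elimination in $\FILL$~\cite{Bie96} needs only an analytic cut.

In all these restrictions a cut-formula has \emph{bounded depth} over the subformulas of the endsequent, where a conjunction, disjunction, tensor or par of any length counts as one level. We say that a logic admits cut-restriction if \emph{some} finite set of sound rules is complete under \emph{some} such bound. Our main result is that the following logics do not admit cut-restriction:
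\begin{itemize}
\item $\FILL$ and $\BiILL$, with or without additives;
\item every extension of $\BiILL$ by weakening, left contraction or right contraction, except the one with all three, which is $\BiInt$;
\item the commutative distributive full Lambek calculus, its extensions by weakening or by contraction, $\BI$, and affine $\BI$;
\item the relevant logics $\RR$ and $\RW$, and the modal logic $\IK$.
\end{itemize}
The rules may have any shape and involve any number of connectives. Hypersequent calculi under their usual reading are covered too. We also prove a positive result. In $\BiILL$ with any of the three structural rules, an algorithm removes every implication and coimplication that is not a subformula of the endsequent.

Earlier non-existence theorems concern particular rule formats: structural rules~\cite{CiaGalTer12}, modal rules with context restrictions~\cite{LelPat13}, or semi-analytic rules~\cite{AkbJal25}. The last yield interpolation, which fails in $\RR$~\cite{Urq93}. Bounds on the modal depth of proofs are studied semantically in~\cite{BezGhi14}. Our argument does not use the undecidability of $\RR$~\cite{Urq84} or $\BI$~\cite{GJKR26}, and it applies equally to multiplicative $\FILL$, which is NP-complete~\cite{CloDawGorTiu13}. It also contrasts with the nonassociative distributive Lambek calculus, where lattice combinations of subformulas suffice~\cite{Bus11}.

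Section~\ref{sec-idea} explains the idea. Section~\ref{sec-biill} carries it out for $\BiILL$ and the distributive logics. Section~\ref{sec-core} isolates the ingredients and applies them to $\RR$ and $\IK$.

\section{An Obstruction to Cut-Restriction: the idea}\label{sec-idea}

The algorithm of~\cite{CLR22} can be seen as two moves. A cut on an implication is first replaced by a cut on the contexts in which that implication was introduced. This compound cut is then broken up into cuts on single formulas, using weakening and contraction. We will see that the first move survives in the substructural setting. The second one does not, for the following reason.

Put $f(Z)=x\parr(Z\otimes y)$ and $g(Z)=q\limp(r\parr Z)$. The sequent $f(g(Z))\Sa g(f(Z))$ is provable in $\FILL$, and hence so is
\begin{equation}\label{eq-grid}
f^m(g^m(p))\Sa g^m(f^m(p)).
\end{equation}
Picture a square of side $m$, with $f$ as a step in one direction and $g$ as a step in the other. The subformulas $g^j(p)$ and $f^i(g^m(p))$ of the antecedent run along two sides. The subformulas $f^i(p)$ and $g^j(f^m(p))$ of the succedent run along the other two. The obvious proof fills in the square with cuts on the formulas $f^i(g^j(p))$. Those near the centre are far from every subformula.

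To show that no proof avoids such formulas, we refute~(\ref{eq-grid}) in a structure that is almost a model. It has two sheets, $+$ and $-$, which are glued so that a walk around the centre of the square changes the sheet. A similar switch is familiar from the graphs of Cai, F\"urer and Immerman~\cite{CFI92}. The two sides of~(\ref{eq-grid}) reach the far corner by different routes, and so they arrive on different sheets.

The laws of the logic fail only at the centre, and only for formulas that distinguish the sheets there. Subformulas distinguish them only near the boundary, and each further level of depth advances by at most one step. So a proof of small depth cannot detect the flaw.

\section{The case of bi-intuitionistic linear logic}\label{sec-biill}

\begin{figure}[t]
\fbox{\begin{minipage}{0.96\textwidth}
Identity and cut:
\[
\infer[id]{A\Sa A}{}
\qquad\qquad
\infer[cut]{\Gamma,\Sigma\Sa\Delta,\Pi}{\Gamma\Sa A,\Delta & \Sigma,A\Sa\Pi}
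\]
Logical rules (those for $\bot,0,\parr,\lor,\coimp$ are their duals, see Remark~\ref{rem-dual}):
\[
\infer[1_L]{\Gamma,1\Sa\Delta}{\Gamma\Sa\Delta}
\qquad
\infer[1_R]{\Sa 1}{}
\qquad
\infer[\top_R]{\Gamma\Sa\top,\Delta}{}
\]
\[
\infer[\otimes_L]{\Gamma,A\otimes B\Sa\Delta}{\Gamma,A,B\Sa\Delta}
\qquad
\infer[\otimes_R]{\Gamma,\Sigma\Sa A\otimes B,\Delta,\Pi}{\Gamma\Sa A,\Delta & \Sigma\Sa B,\Pi}
\]
\[
\infer[\land_L]{\Gamma,A_1\land A_2\Sa\Delta}{\Gamma,A_i\Sa\Delta}
\qquad
\infer[\land_R]{\Gamma\Sa A\land B,\Delta}{\Gamma\Sa A,\Delta & \Gamma\Sa B,\Delta}
\]
\[
\infer[\limp_L]{\Gamma,\Sigma,A\limp B\Sa\Delta,\Pi}{\Gamma\Sa A,\Delta & \Sigma,B\Sa\Pi}
\qquad
\infer[\limp_R]{\Gamma\Sa A\limp B}{\Gamma,A\Sa B}
\]
Optional structural rules:
\[
\infer[w]{\Gamma,\Sigma\Sa\Delta,\Pi}{\Gamma\Sa\Delta}
\qquad
\infer[c_L]{\Gamma,A\Sa\Delta}{\Gamma,A,A\Sa\Delta}
\qquad
\infer[c_R]{\Gamma\Sa A,\Delta}{\Gamma\Sa A,A,\Delta}
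\]
\end{minipage}}
\caption{The sequent calculus $\BiILL$ and three structural rules.}
\label{fig-biill}
\end{figure}

Formulas are built from variables and the constants $\top,0,1,\bot$ by the \emph{positive} connectives $\land,\lor,\otimes,\parr$ and the \emph{residuals} $\limp,\coimp$. The four constants are the respective units of the four positive connectives. The calculus $\BiILL$ is given in Fig.~\ref{fig-biill}.

\begin{remark}\label{rem-dual}
Let $(\cdot)^\sharp$ interchange $\land$ with $\lor$, $\otimes$ with $\parr$, $\top$ with $0$ and $1$ with $\bot$, and put $(A\limp B)^\sharp=B^\sharp\coimp A^\sharp$ and $(A\coimp B)^\sharp=B^\sharp\limp A^\sharp$. The \emph{dual} of $\Gamma\Sa\Delta$ is $\Delta^\sharp\Sa\Gamma^\sharp$. Duality preserves $\BiILL$ and $w$, and it interchanges $c_L$ and $c_R$.
\end{remark}

A \emph{$\BiILL$-algebra} is a lattice with bounds $0,\top$ and two monotone commutative monoid operations $(\otimes,1)$ and $(\parr,\bot)$, such that
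\begin{gather}
a\otimes(b\parr c)\le(a\otimes b)\parr c,\label{eq-lin}\\
c\otimes a\le b\iff c\le a\limp b,\qquad\qquad a\le b\parr c\iff a\coimp b\le c.\label{eq-res}
\end{gather}
The rules $w$, $c_L$, $c_R$ correspond to the laws $\bot\le a\le 1$, $a\le a\otimes a$ and $a\parr a\le a$. Omitting $\coimp$ gives $\FILL$. Keeping only the partial order of the lattice gives the \emph{multiplicative} versions of both logics.

The algebras of the commutative distributive full Lambek calculus $\DFL_e$ are the distributive lattices with operations $\otimes,1,\limp$ as above. The law $a\le1$ gives $\DFL_{ew}$, and $a\le a\otimes a$ gives $\DFL_{ec}$. We obtain $\BI$ and affine $\BI$ from $\DFL_e$ and $\DFL_{ew}$ by adding bounds and a third residual:
\begin{equation}\label{eq-heyt}
c\land a\le b\iff c\le a\imp b.
\end{equation}
We identify each logic with its class of algebras.

\begin{definition}\label{def-depth}
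Let $X$ be a set of formulas closed under subformulas. $X_0$ consists of $X$, the variables and the constants. $X_{d+1}$ consists of $X_d$, the formulas obtained by applying one connective to members of $X_d$, and all \emph{blocks} over $X_d$. A block is a formula $A_1\circ\dots\circ A_k$, of any length and bracketing, where $\circ$ is a single positive connective and all $A_i\in X_d$. For $d<0$ put $X_d=\emptyset$.
\end{definition}

Each $X_d$ is closed under subformulas. Substituting members of $X_d$ into a formula of height at most $h$ yields a member of $X_{d+h}$.

\begin{definition}\label{def-calc}
A \emph{rule} has finitely many premises and one conclusion, each an inequality $A\le B$ between formulas. It is \emph{sound} for a class of algebras if it holds in all of them as a Horn sentence. A \emph{calculus} is a finite set of rules.

A \emph{proof} is a finite tree of inequalities. Each step is a substitution instance of a rule, or it rewrites one subformula by the associativity, commutativity or unit law of a positive connective. Let $X$ be the set of subformulas of the root. The \emph{depth} of the proof is the least $d$ such that all its formulas belong to $X_d$.

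A logic \emph{admits cut-restriction} if there are a sound calculus and a number $d$ such that every valid inequality has a proof of depth at most $d$.
\end{definition}

\begin{remark}\label{rem-scope}
Take a sequent calculus with finitely many rule schemata, written with formula variables and with multiset variables that each stay on one side of $\Sa$. Read $\Gamma\Sa\Delta$ as an inequality between two blocks, using the positive connectives that the commas stand for, and read multiset variables as formula variables. This gives a calculus in the above sense. A sequent proof whose formulas are in $X_d$ becomes a proof of depth at most $d+1$. In particular, \emph{a logic that does not admit cut-restriction has no sound sequent calculus that is complete with the subformula property}, with or without cuts.

A hypersequent is read as $1\le\bigvee_i(1\land(A_i\limp B_i))$ with blocks $A_i,B_i$, at a cost of four levels. A variable $z$ for side components comes with the premise $z\le1$, whose instances follow by lattice rules at no extra depth.
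\end{remark}

\subsection{Proof of Restriction to Positive Combinations}

We begin with the part of the method of~\cite{CLR22} that needs no structural rules. The proof is an asymmetric interpretation, a standard device of proof theory: one formula is replaced by different approximations on the two sides of a sequent.

\begin{theorem}\label{thm-pos}
Let $\mathcal R\subseteq\{w,c_L,c_R\}$. Every proof in $\BiILL+\mathcal R$ can be transformed into a proof of the same endsequent in which every formula is built by positive connectives from constants and subformulas of the endsequent.
\end{theorem}

\begin{proof}
First substitute $1$ for all variables that are not in the endsequent, and call the resulting proof $\delta$. Let $Y$ be the set of subformulas in $\delta$ whose main connective is a residual. If all of them are subformulas of the endsequent, we are done. Otherwise choose $C\in Y$ of maximal size among those that are not. Then $C$ occurs in no other member of $Y$.

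Call a formula \emph{old} if all its subformulas with a residual as main connective are in $Y\setminus\{C\}$. Write $\vdash$ for provability using old formulas only. By induction on $|Y|$, it suffices to prove the endsequent in this way, without new variables. By duality we may assume $C=A\limp B$. Note that $A$ and $B$ are old. Put
\[
J=\{T\mid T\text{ is old and }\vdash T,A\Sa B\}.
\]
The set $J$ contains $0$ and is closed under $\lor$. For a formula $D$ in $\delta$ and $T\in J$, let $D[T]$ be the old formula obtained by replacing each occurrence of $C$ by $T$. As $C$ occurs only under positive connectives, $\vdash T\Sa U$ implies $\vdash D[T]\Sa D[U]$. We show by induction on $\delta$:
\begin{description}
\item[approximation:] For each sequent $\Gamma\Sa\Delta$ of $\delta$ and each $T\in J$ we can construct $U\in J$ with $\vdash\Gamma[T]\Sa\Delta[U]$.
\end{description}
Observe that $U$ can always be replaced by $U\lor U'$ with $U'\in J$, using cuts.

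$\blacktriangleright$ \emph{Identity.} Take $U=T$.

$\blacktriangleright$ \emph{Cut on $D$.} The left premise gives $\vdash\Gamma[T]\Sa D[U],\Delta[U]$. Apply the induction hypothesis to the right premise and $T\lor U$, obtaining $U'$. By monotonicity $\vdash\Sigma[T],D[U]\Sa\Pi[U']$. Now cut on $D[U]$ and pass to $U\lor U'$.

$\blacktriangleright$ \emph{$\limp_R$ introducing $C$.} We have $\vdash\Gamma[T],A\Sa B$. So the tensor $U$ of all formulas in $\Gamma[T]$ belongs to $J$, and $\vdash\Gamma[T]\Sa U$.

$\blacktriangleright$ \emph{$\limp_L$ introducing $C$.} For a common $U$ we have $\vdash\Gamma[T]\Sa A,\Delta[U]$ and $\vdash\Sigma[T],B\Sa\Pi[U]$. Cut both with $T,A\Sa B$.

$\blacktriangleright$ \emph{Any other inference.} Here no formula containing $C$ changes sides. Apply the induction hypothesis to $T$ and each premise, pass to a common $U$, and use the same rule.

Since $C$ does not occur in the endsequent, approximation with $T=0$ gives the required proof.\qed
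\end{proof}

\subsection{Proof of the Lower Bound}\label{sec-lower}

We use three versions of~(\ref{eq-grid}): a multiplicative one $S_n^{\rm m}$, an additive one $S_n^{\rm a}$ and a distributive one $S_n^{\rm d}$. Let $n\ge4$. For $2\le i\le 2n$ put
\[
G_i(Z)=q_1\limp(r_1^i\bullet(q_2\limp(r_2^i\bullet\cdots(q_{2n}\limp(r_{2n}^i\bullet Z))\cdots))).
\]
In $S_n^{\rm m}$ and $S_n^{\rm a}$, the connective $\bullet$ is $\parr$ and $r_j^i$ is the variable $r_j$. In $S_n^{\rm d}$, the connective $\bullet$ is $\lor$, and $r_j^{2n}=r_j$ and $r_j^{i-1}=y\limp r_j^i$. Put $L_2=G_2(p)$ and $P_2=p$, and for $3\le i\le 2n$
\[
\begin{array}{lll}
L_i=x_i\parr(L_{i-1}\otimes y), & P_i=x_i\parr(P_{i-1}\otimes y) & \text{in }S_n^{\rm m},\\[2pt]
L_i=G_i(x_i)\land(L_{i-1}\otimes y),\quad & P_i=x_i\land(P_{i-1}\otimes y)\quad & \text{in }S_n^{\rm a}\text{ and }S_n^{\rm d}.
\end{array}
\]
In each case the inequality is $L_{2n}\le G_{2n}(P_{2n})$.

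\begin{lemma}\label{lem-valid}
$S_n^{\rm m}$ is valid in multiplicative $\FILL$, $S_n^{\rm a}$ in $\BiILL$, and $S_n^{\rm d}$ in $\DFL_e$.
\end{lemma}

\begin{proof}
We have $(r_j^{i-1}\bullet Z)\otimes y\le r_j^i\bullet(Z\otimes y)$, by~(\ref{eq-lin}) for $\parr$ and by $r_j^{i-1}\otimes y\le r_j^i$ for~$\lor$. Together with $(q\limp Z)\otimes y\le q\limp(Z\otimes y)$ this gives
$G_{i-1}(Z)\otimes y\le G_i(Z\otimes y)$.

In the multiplicative case, (\ref{eq-lin}) gives $x\parr(q\limp Z)\le q\limp(x\parr Z)$, and so $x\parr G_i(Z)\le G_i(x\parr Z)$. In the other cases $\bullet$ distributes over $\land$, and so $G_i(x)\land G_i(Z)\le G_i(x\land Z)$. Now $L_i\le G_i(P_i)$ follows by induction on $i$.\qed
\end{proof}

Let $\K_0$ be the class of $\BiILL$-algebras equipped with a residual $\imp$ as in~(\ref{eq-heyt}). Let $\K_w$ be its subclass satisfying $w$ and $c_R$, and $\K_c$ its subclass satisfying $c_L$ and $c_R$.

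\begin{theorem}\label{thm-main}
Let $(\K,S_n)$ be one of
\[
(\K_0,S_n^{\rm m}),\quad(\K_w,S_n^{\rm a}),\quad(\K_c,S_n^{\rm a}),\quad(\K_w,S_n^{\rm d}),\quad(\K_c,S_n^{\rm d}).
\]
For every calculus that is sound for $\K$ there is a constant $\kappa$ such that, for all $n$, every proof of $S_n$ has depth greater than $n-\kappa$.
\end{theorem}

The proof has four steps. Throughout, $X$ is the set of subformulas of $S_n$.

\medskip\noindent
\textbf{Step 1: an algebra with two sheets.}
Consider the following elements, each with a \emph{degree}:
\begin{itemize}
\item $1$ of degree $0$, and $e$ of degree $1$;
\item the pairs $(i,U)$ of degree $i$, for $2\le i\le2n$ and $U\subseteq\{+,-,*\}$;
\item $\infty$ of degree $2n+1$.
\end{itemize}
Let $1$ be the unit of $\otimes$. For $a,b\neq1$ whose degrees add up to $k$, put $a\otimes b=\infty$ if $k>2n$. Otherwise put $a\otimes b=(k,\{+,-,*\})$, with one exception:
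\begin{equation}\label{eq-shift}
e\otimes(i,U)=(i,U)\otimes e=(i+1,U\cup\{*\})\qquad\text{if }*\notin U\text{ and }i<2n.
\end{equation}
Thus $e$ carries a sign to the next degree, but it can do so again only after $*$ has been removed. A product of three non-units is $\infty$ or $(k,\{+,-,*\})$, according to the sum $k$ of their degrees. Hence $\otimes$ is associative, and it is clearly commutative. Adjoin an absorbing element $0$.

Order the pairs of each degree by inclusion, and write $[i]$ for this Boolean lattice. We stack the degrees in three ways.
\begin{description}
\item[$Q_w$:] $0<\infty<[2n]<\dots<[2]<e<1$. Here $\top=1$, $\bot=0$, and $\parr$ is $\lor$.
\item[$Q_0$:] The same order with a new top element $\top>1$, where $a\otimes\top=\top$ for $a\ne0$ and $0\otimes\top=0$. Here $\bot=1$, $a\parr\top=\top$, and $a\parr b=a\land b$ for $a,b\neq\top$.
\item[$Q_c$:] $0<1<e<[2]<\dots<[2n]<\infty$. Here $\top=\infty$ and $\bot=(2n,\{+,-,*\})$. Put $a\parr\top=\top$, $a\parr\bot=a$, and $a\parr b=0$ for $a,b<\bot$.
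\end{description}
All these clauses are to be read commutatively.

\begin{lemma}\label{lem-alg}
The three residuals exist in each case, and $Q_0\in\K_0$, $Q_w\in\K_w$, $Q_c\in\K_c$.
\end{lemma}

\begin{proof}
Each order is a finite distributive lattice, so $\imp$ exists.

Multiplication by an element that has a degree shifts all degrees equally, until $\infty$ is reached. On each $[i]$ it is the identity, or constant, or the map that sends $U$ to $U\cup\{*\}$ if $*\notin U$ and to $\{+,-,*\}$ otherwise. All these maps preserve binary joins. Incomparable elements have the same degree, so multiplication preserves finite joins. This is also clear for multiplication by $0$ and by the new top of $Q_0$. Hence $\limp$ exists.

In $Q_w$, $\parr$ is the join. In $Q_0$ it is the meet of $[0,1]$ with an absorbing element adjoined. In $Q_c$ it is a constant operation with a unit and then an absorbing element adjoined. In each case it is a commutative monoid operation, and $b\mapsto a\parr b$ preserves finite meets. Hence $\coimp$ exists. We check~(\ref{eq-lin}).

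$\blacktriangleright$ In $Q_w$ it follows from $a\otimes c\le c$.

$\blacktriangleright$ In $Q_0$ assume that $a\neq0$ and that the right side is not $\top$. Then $b,c\ne\top$. If $b=0$, the left side is $0$. Otherwise $a\le1$, so $a\otimes(b\land c)\le(a\otimes b)\land c$.

$\blacktriangleright$ In $Q_c$ the cases $a\in\{0,1\}$ and $c\in\{\bot,\top\}$ are trivial. Let $a>1$ and $c<\bot$. If $b<\bot$, the left side is $0$. If $b\ge\bot$, then $a\otimes b=\top$.

The laws for $w,c_R$ in $Q_w$ and for $c_L,c_R$ in $Q_c$ are immediate.\qed
\end{proof}

Let $Q$ be the algebra that belongs to the class $\K$ at hand. Let $\sigma_k$ interchange $+$ and $-$ in the pairs of degree $k$ and fix everything else. Put
\[
\sigma=\sigma_2\cdots\sigma_{2n},\qquad\qquad\tau=\sigma_{n+1}\cdots\sigma_{2n}.
\]
Each $\sigma_k$ preserves the constants, the order and $\parr$, and hence also $\land,\lor,\imp,\coimp$. The map $\sigma$ preserves $\otimes$ as well, so it is an automorphism. Call an element \emph{blank} if $\sigma$ fixes it.

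Let $Q'$ be the algebra obtained by transporting $Q$ along $\tau$. It differs from $Q$ only in the operations
\[
a\otimes'b=\tau(\tau a\otimes\tau b),\qquad\qquad a\limp'b=\tau(\tau a\limp\tau b).
\]
Then $Q'\in\K$, and $\sigma$ is an automorphism of $Q'$. For a set $I$ of integers, let $Q[I]$ consist of the elements fixed by every $\sigma_k$ with $k\notin I$. These are the blank elements and the pairs with degree in $I$. Let $I^+$ be the set of integers at distance at most $1$ from $I$.

\begin{lemma}\label{lem-local}
\begin{enumerate}
\item[(a)] $Q[I]$ is closed under $\land,\lor,\parr,\imp,\coimp$.
\item[(b)] In both $Q$ and $Q'$, a product of any number of elements of $Q[I]$ lies in $Q[I^+]$. So does $a\limp b$ for $a,b\in Q[I]$.
\item[(c)] If $\sigma_n$ fixes $a$ and $b$, then $a\otimes b=a\otimes'b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each $\sigma_k$ preserves these operations.

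(b) Since $\tau$ preserves every $Q[I]$, it suffices to consider $Q$. Discard the factors equal to $1$. A non-blank product then has a single factor or is of the form~(\ref{eq-shift}) with $(i,U)$ non-blank. This proves the first claim.

Suppose that $c=a\limp b$ is non-blank, of degree $k$. Then $\sigma c\not\le c$, so $a\otimes c\le b$ and $a\otimes\sigma c\not\le b$. These two products can differ only if $a\in\{1,e\}$. Hence $a\otimes c$ has degree $l\in\{k,k+1\}$, and $a\otimes\sigma c=\sigma_l(a\otimes c)$. It follows that $\sigma_l$ does not fix $b$. So $l\in I$ and $k\in I^+$.

(c) This is clear if a factor is $1$. Otherwise, apart from~(\ref{eq-shift}), a product is blank and unchanged when $\tau$ is applied to its factors. In~(\ref{eq-shift}) with $i\ne n$, the map $\tau$ acts in the same way on degrees $i$ and $i+1$. In~(\ref{eq-shift}) with $i=n$, both factors and their product are blank.\qed
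\end{proof}

\noindent
\textbf{Step 2: gluing $Q$ to $Q'$.}
Let $W=\{0,\dots,2n\}\times\{+,-\}$, and call $l$ the \emph{level} of the \emph{world} $(l,\varepsilon)$. Order $W$ by
\[
(l,\varepsilon)\le(l',\varepsilon')\iff l'\ge l+2,\ \text{ or }\ l'\in\{l,l+1\}\text{ and }\varepsilon=\varepsilon'.
\]
This is a symmetric relative of the Rieger--Nishimura ladder. Attach $Q$ to the worlds of level at most $n$, and $Q'$ to the others. A subscript $v$ marks an operation of the algebra attached to $v$.

Let $\F_n$ be the set of \emph{all} functions $W\to Q$. The order, the constants and the positive connectives are defined pointwise, in the attached algebras. The residuals are defined as in Kripke semantics:
\begin{gather*}
(\alpha\limp\beta)(u)=\bigwedge_{v\ge u}\bigl(\alpha(v)\limp_v\beta(v)\bigr),\qquad
(\alpha\imp\beta)(u)=\bigwedge_{v\ge u}\bigl(\alpha(v)\imp\beta(v)\bigr),\\
(\alpha\coimp\beta)(u)=\bigvee_{v\le u}\bigl(\alpha(v)\coimp\beta(v)\bigr).
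\end{gather*}
We identify a formula with its value in $\F_n$ under the following valuation. At the world $(l,\varepsilon)$:
\begin{itemize}
\item $p$ is $(2,\{\varepsilon\})$ if $l=2n$, and $0$ otherwise;
\item $y$ is $e$, and $x_i$ is $(i,\{+,-\})$;
\item $q_j$ is $1$ if $l\ge j$, and $0$ otherwise;
\item $r_j$ is $\top$ if $l>j$, and the unit of $\bullet$ otherwise;
\item all other variables are $0$.
\end{itemize}
A function is \emph{persistent} if it is order-preserving. It is \emph{symmetric} if $\alpha(l,-\varepsilon)=\sigma\alpha(l,\varepsilon)$ always holds. The variables are persistent and symmetric. Every formula is symmetric, because changing the sign is an automorphism of $W$ and $\sigma$ is an automorphism of $Q$ and $Q'$.

Put $I_k=\{i\mid |i-n|\ge k\}$. A symmetric function is \emph{$k$-quiet} if its values at all levels $l$ with $|l-n|<k$ lie in $Q[I_k]$. In the picture of Section~\ref{sec-idea}, it does not distinguish the sheets at distance less than $k$ from the centre. A $k$-quiet function is also $(k-1)$-quiet.

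\begin{lemma}\label{lem-false}
$S_n$ is false in $\F_n$, and every formula in $X_0$ is $(n-2)$-quiet.
\end{lemma}

\begin{proof}
In both algebras $e\limp0=0$ and $e\limp\top=\top$. So $r_j^i$ has the same value as $r_j$. Write $H_j(Z)$ for the part of $G_i(Z)$ that starts with $q_j\limp$, and put $H_{2n+1}(Z)=Z$. In the meet defining $H_j(Z)(u)$, a world of level below $j$ contributes $\top$ because $q_j$ is $0$ there. A world of level above $j$ contributes $\top$ because $r_j$ is $\top$ there. Hence
\begin{equation}\label{eq-H}
H_j(Z)(u)=\bigwedge\{H_{j+1}(Z)(v)\mid v\ge u,\ v\text{ has level }j\}.
\end{equation}
The only world of level $j$ above $(j-1,\varepsilon)$ is $(j,\varepsilon)$. Therefore $G_i(Z)(0,\varepsilon)=Z(2n,\varepsilon)$.

At $(0,\varepsilon)$ we compute in $Q$. We have $L_2=(2,\{\varepsilon\})$ there, and
\[
(i,\{+,-\})\land\bigl((i-1,\{\varepsilon\})\otimes e\bigr)=(i,\{\varepsilon\}).
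\]
In $Q_0$ the same holds with $\parr$ for $\land$. So $L_{2n}(0,\varepsilon)=(2n,\{\varepsilon\})$.

At $(2n,\varepsilon)$ the formulas $P_i$ go through the same computation in $Q'$. The only difference is that $(n,\{\varepsilon\})\otimes'e=(n+1,\{-\varepsilon,*\})$. So
\[
G_{2n}(P_{2n})(0,\varepsilon)=P_{2n}(2n,\varepsilon)=(2n,\{-\varepsilon\}),
\]
and $S_n$ is false.

For the second claim we show that, at levels $2,\dots,2n-1$, every formula in $X_0$ has values in $Q[\{2,2n\}]\subseteq Q[I_{n-2}]$. At these levels the variables, the constants and the $r_j^i$ are blank. So is each $G_i(Z)$, which equals $\top$ there by~(\ref{eq-H}). The formulas $P_i$, $L_i$, $P_i\otimes y$ and $L_i\otimes y$ are computed pointwise from these, so they are blank too.

There remain $H_j(Z)$ and $r_j^i\bullet H_{j+1}(Z)$ for $j\le2n$, where $Z$ is $p$, $x_i$ or $P_{2n}$. By~(\ref{eq-H}), each value of $H_j(Z)$ is a meet of values of $Z$ at level $2n$, and those lie in $Q[\{2,2n\}]$. At each world, $r_j^i\bullet H_{j+1}(Z)$ equals $\top$ or $H_{j+1}(Z)$.\qed
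\end{proof}

\noindent
\textbf{Step 3: shallow formulas are persistent.}
The product of two persistent functions need not be persistent, since $\otimes$ changes between levels $n$ and $n+1$. Formulas of small depth do not notice this.

\begin{lemma}\label{lem-pers}
For $0\le d\le n-4$, every formula in $X_d$ is $(n-2-d)$-quiet and persistent.
\end{lemma}

\begin{proof}
We prove quietness by induction on $d$, starting from Lemma~\ref{lem-false}. A block of $k$-quiet functions is $(k-1)$-quiet, by Lemma~\ref{lem-local}(a,b) and $I_k^+\subseteq I_{k-1}$.

Let $\alpha,\beta$ be $k$-quiet, and let $u=(l,\varepsilon)$ with $|l-n|<k-1$. Consider the meet defining $(\alpha\limp\beta)(u)$. The worlds $u$ and $(l+1,\varepsilon)$ contribute elements of $Q[I_{k-1}]$, by Lemma~\ref{lem-local}(b). The other worlds above $u$ come in pairs $(l',+),(l',-)$. By symmetry each pair contributes an element $c\land\sigma c$, which is blank. So the meet lies in $Q[I_{k-1}]$. The cases of $\imp$ and $\coimp$ are the same, using Lemma~\ref{lem-local}(a) and, for $\coimp$, the worlds below $u$.

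In particular all formulas in $X_{n-4}$ are $2$-quiet. This set is closed under subformulas, so we can prove persistence by induction on the formula. Residuals are always persistent, and $\land,\lor,\parr$ preserve persistence. Let $\alpha,\beta$ be persistent and $2$-quiet. The order of $W$ is generated by the pairs $u<v$ whose levels differ by $1$ or $2$. If the same algebra is attached to $u$ and $v$, use the monotonicity of its product. Otherwise $u$ has level $n-1$ or $n$, so $\sigma_n$ fixes $\alpha(u)$ and $\beta(u)$. By Lemma~\ref{lem-local}(c),
\[
\alpha(u)\otimes\beta(u)=\alpha(u)\otimes'\beta(u)\le\alpha(v)\otimes'\beta(v).
\]
So $\alpha\otimes\beta$ is persistent.\qed
\end{proof}

\noindent
\textbf{Step 4: sound rules hold for shallow formulas.}

\begin{lemma}\label{lem-transfer}
For every rule $\rho$ that is sound for $\K$ there is a constant $\kappa$, independent of $n$, such that $\rho$ preserves truth in $\F_n$ whenever its variables are replaced by formulas in $X_{n-\kappa}$.
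\end{lemma}

\begin{proof}
The class $\K$ is defined by two kinds of rules. Those of the first kind contain no residual. They are reflexivity, transitivity, the rules for meets, joins and bounds, the monoid laws, monotonicity, (\ref{eq-lin}), and the structural laws. They hold for arbitrary elements of $\F_n$, since they can be checked world by world.

Those of the second kind are the six implications in~(\ref{eq-res}) and~(\ref{eq-heyt}). They hold in $\F_n$ whenever $c$ is persistent. Indeed, $\gamma\otimes\alpha\le\beta$ says that $\gamma(v)\le\alpha(v)\limp_v\beta(v)$ for all $v$. If $\gamma$ is persistent, this is equivalent to $\gamma(u)\le\alpha(v)\limp_v\beta(v)$ for all $u\le v$, that is, to $\gamma\le\alpha\limp\beta$. The case of $\imp$ is the same, and that of $\coimp$ is dual.

Consider the inequalities derivable from the premises of $\rho$ by instances of these rules. Derivability in both directions is a congruence on formulas, and the quotient is an algebra in $\K$ in which the premises of $\rho$ hold. As $\rho$ is sound, its conclusion has a derivation. Fix one, let $h$ bound the height of its formulas, and put $\kappa=h+4$.

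Now substitute members of $X_{n-\kappa}$ for the variables of $\rho$. All formulas of the derivation then lie in $X_{n-4}$, so they are persistent by Lemma~\ref{lem-pers}. Hence every step preserves truth in $\F_n$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm-main}]
Let $\kappa$ be the largest of the constants that Lemma~\ref{lem-transfer} gives for the rules of the calculus. Suppose that $S_n$ has a proof of depth at most $n-\kappa$. In each rule instance, the formulas substituted for variables are subformulas of lines of the proof. So they lie in $X_{n-\kappa}$, and the instance preserves truth in $\F_n$. Rewriting steps do not change values, since the monoid laws hold pointwise. Hence $S_n$ is true in $\F_n$, contradicting Lemma~\ref{lem-false}.\qed
\end{proof}

\begin{theorem}\label{thm-class}
\begin{enumerate}
\item[(a)] For $\mathcal R\subseteq\{w,c_L,c_R\}$, the logic $\BiILL+\mathcal R$ admits cut-restriction if and only if $\mathcal R=\{w,c_L,c_R\}$.
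\item[(b)] None of the following admits cut-restriction: $\FILL$, multiplicative $\FILL$, multiplicative $\BiILL$, $\DFL_e$, $\DFL_{ew}$, $\DFL_{ec}$, $\BI$, affine $\BI$.
\end{enumerate}
\end{theorem}

\begin{proof}
If the algebras in $\K$ have reducts that are models of a logic, then every calculus sound for that logic is sound for $\K$. So by Lemma~\ref{lem-valid} it suffices to choose a pair in Theorem~\ref{thm-main}.

(a) Use $(\K_w,S_n^{\rm a})$ if $\mathcal R\subseteq\{w,c_R\}$, and $(\K_c,S_n^{\rm a})$ if $\mathcal R\subseteq\{c_L,c_R\}$. The case $\{w,c_L\}$ follows by duality, which preserves depth. With all three rules, $\otimes$ and $\parr$ are second copies of $\land$ and $\lor$. The logic is then $\BiInt$, in which every provable sequent has a proof using only its subformulas~\cite{LahAvr13,KowOno17,CLR22}.

(b) Use $(\K_0,S_n^{\rm m})$ for the three linear logics, $(\K_c,S_n^{\rm d})$ for $\DFL_{ec}$, and $(\K_w,S_n^{\rm d})$ for the rest.\qed
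\end{proof}

The proof of Lemma~\ref{lem-valid} uses formulas of height $O(n)$, so the bound of Theorem~\ref{thm-main} has the right order. For $S_n^{\rm m}$ it is linear in the size of the endsequent. By Theorem~\ref{thm-pos}, all of this depth can be placed in the alternation of positive connectives.

\section{The Core Ideas}\label{sec-core}

The lower bound used four facts.
\begin{enumerate}
\item \textbf{commutation:} the logic lets a positive context $f$ pass through a context $g$ made of an implication and a disjunction (Lemma~\ref{lem-valid}).
\item \textbf{transport:} in some algebra, iterating $f$ carries a sign through arbitrarily many degrees (Lemma~\ref{lem-false}).
\item \textbf{locality:} one level of depth moves a sign by at most one degree, and the switch at degree $n$ affects only elements that have a sign there (Lemma~\ref{lem-local}).
\item \textbf{transfer:} the defining rules of the logic hold in $\F_n$ for quiet persistent functions (Lemma~\ref{lem-transfer}).
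\end{enumerate}
Commutation fails in the full Lambek calculus without distributivity. In $\BiInt$, transport and locality are incompatible, since every lattice term has a disjunctive normal form. We now treat two logics that need an addition to the argument. For $\RR$ we must supply a negation, and for $\IK$ we must transfer an axiom that is neither positive nor a residuation law.

\subsection{An application: the case of $\RR$}

The algebras of $\RW$ are the $\DFL_e$-algebras with an order-reversing involution $\lnot$ such that $a\limp b=\lnot(a\otimes\lnot b)$. Those of $\RR$, the \emph{De Morgan monoids}, also satisfy $a\le a\otimes a$. A calculus may use $a\parr b=\lnot(\lnot a\otimes\lnot b)$, $\bot=\lnot1$ and lattice bounds.

We use Meyer's \emph{reflection} $D^*$ of an algebra $D$ with operations $\land,\lor,\otimes,\limp,1$. Its elements are those of $D$, a copy $a'$ of each $a\in D$, and new bounds $0^*,\top^*$. For $a,b\in D$, the order and the commutative product of $D$ are extended by
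\[
a<b',\qquad a'\le b'\iff b\le a,\qquad a\otimes b'=(a\limp b)',\qquad a'\otimes b'=\top^*.
\]
The element $0^*$ is absorbing, and $\top^*\otimes z=\top^*$ for $z\ne0^*$. Negation interchanges $a$ with $a'$ and $0^*$ with $\top^*$. The operation $\lnot(a\otimes\lnot b)$ then extends the residual of $D$. If $D$ is a $\DFL_{ec}$-algebra, then $D^*$ is a De Morgan monoid~\cite{Mey73,MorRafWan20}.

\begin{theorem}\label{thm-R}
For every calculus that is sound for $\RR$ there is a constant $\kappa$ such that every proof of $S_n^{\rm d}$ has depth greater than $(n-\kappa)/2$. Hence neither $\RR$ nor $\RW$ admits cut-restriction.
\end{theorem}

\begin{proof}
Take the structure $\F_n$ for $(\K_c,S_n^{\rm d})$ and form $\F_n^*$, keeping the valuation. The subformulas of $S_n^{\rm d}$ keep their values, so $S_n^{\rm d}$ is false. Let $V_d\subseteq\F_n$ be the set of values of $X_d$ in the language of Section~\ref{sec-biill}, and put $V_d^*=V_d\cup V_d'\cup\{0^*,\top^*\}$.

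\emph{Claim 1. For every rule $\rho$ sound for $\RR$ there is $\kappa$ such that $\rho$ holds in $\F_n^*$ under all assignments into $V^*_{n-\kappa}$.}

Fix for each variable $z$ whether its value is $0^*$, $\top^*$, an unprimed element $z_0$, or a primed element $z_0'$. There are finitely many such choices. By the definition of $D^*$, and uniformly in $D$, each formula then evaluates to a bound, to $t$ or to $t'$, where $t$ is a term in the $z_0$ built with $\land,\lor,\otimes,\limp,1$. So each inequality of $\rho$ becomes true outright, false outright, or an inequality between such terms.

If a premise is false outright or the conclusion is true outright, there is nothing to prove. Otherwise all premises hold when $D$ is the one-element algebra, so the conclusion is not false outright. What remains of $\rho$ is a rule that holds in every $\DFL_{ec}$-algebra $D$, because $\rho$ holds in $D^*$. Lemma~\ref{lem-transfer} applies to this rule.

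\emph{Claim 2. There is $\kappa$ such that, if $2d\le n-\kappa$, every formula of depth $d$ over $X$ in the language of $\RR$ has its value in $V^*_{2d}$.}

The case $d=0$ is clear. Consider arguments in $V_k^*$. Negation stays in $V_k^*$, and a block of meets or joins has its value in $V^*_{k+1}$. As $\parr$ and $\limp$ are defined from $\otimes$ and $\lnot$, it remains to consider a product. Its value is a bound or lies in $V_{k+1}$, unless one factor is a primed element $\beta'$ and all others are in $V_k$. In that case its value is
\[
\bigl(\alpha_1\limp(\alpha_2\limp\cdots(\alpha_m\limp\beta)\cdots)\bigr)',
\]
where the $\alpha_i$ are products of members of $V_k$. Lemma~\ref{lem-transfer} gives the law $a\limp(b\limp c)=(a\otimes b)\limp c$ for arguments in $V_{k+1}$, provided $k+1\le n-\kappa$. Applying it from the inside out, we obtain $((\alpha_1\otimes\dots\otimes\alpha_m)\limp\beta)'\in V^*_{k+2}$.

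Now choose $\kappa$ large enough for Claim~2, and for Claim~1 applied to the rules of the calculus and to the monoid laws. Every step of a proof of depth at most $(n-\kappa)/2$ preserves truth in $\F_n^*$. So no such proof ends in $S_n^{\rm d}$. Finally, $S_n^{\rm d}$ is valid in $\RW$ by Lemma~\ref{lem-valid}, and a calculus sound for $\RW$ is sound for $\RR$.\qed
\end{proof}

\subsection{An application: the case of $\IK$}

The obstruction also occurs in the presence of all structural rules, with a modality in the role of $f$. The algebras of $\IK$ are the Heyting algebras with monotone operations $\Box$ and $\Diamond$ that preserve finite meets and finite joins respectively, and satisfy
\begin{equation}\label{eq-IK}
\Box a\land\Diamond b\le\Diamond(a\land b),\qquad\qquad\Diamond a\imp\Box b\le\Box(a\imp b).
\end{equation}
Let $m=2n-2$, and put
\[
G(Z)=q_1\imp(r_1\lor(q_2\imp(r_2\lor\cdots(q_{2n}\imp(r_{2n}\lor Z))\cdots))).
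\]
Define $\widehat G(Z)$ in the same way, with $\Box^mq_j$ in place of $q_j$ and $\Diamond^mr_j$ in place of $r_j$. Let $S_n^\Diamond$ be the inequality $\Diamond^mG(p)\le\widehat G(\Diamond^mp)$. It is valid in $\IK$, by repeated use of $\Diamond(q\imp(r\lor Z))\le\Box q\imp(\Diamond r\lor\Diamond Z)$.

\begin{theorem}\label{thm-IK}
For every calculus that is sound for $\IK$ there is a constant $\kappa$ such that every proof of $S_n^\Diamond$ has depth greater than $n-\kappa$. Hence $\IK$ does not admit cut-restriction.
\end{theorem}

\begin{proof}
We follow the four steps of Section~\ref{sec-lower}.

\textbf{Step 1.} Take the Kripke frame with points $*$ and $(i,\varepsilon)$, for $2\le i\le2n$ and $\varepsilon\in\{+,-\}$. The only successor of $(i,\varepsilon)$ is $(i-1,\varepsilon)$ for $i\ge3$. The only successor of $(2,\varepsilon)$ and of $*$ is $*$. Let $Q$ be its powerset algebra, which is an $\IK$-algebra. Let $\sigma_k$ be induced by interchanging $(k,+)$ and $(k,-)$. Define $\sigma$, $\tau$, $Q'$ and blank elements as before, and let $Q[I]$ again consist of the elements fixed by all $\sigma_k$ with $k\notin I$. Then $Q'$ is the algebra of the frame in which the two edges from degree $n+1$ to degree $n$ are crossed.

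The set $Q[I]$ is closed under the Boolean operations. The modalities of both algebras map $Q[I]$ into $Q[I^+]$, and they agree on the sets fixed by $\sigma_n$. This is the analogue of Lemma~\ref{lem-local}.

\textbf{Step 2.} Form $\F_n$ over $W$, with pointwise modalities. Let $p$ be $\{(2,\varepsilon)\}$ at the world $(2n,\varepsilon)$ and $0$ elsewhere. Interpret $q_j,r_j$ as before, with $\top$ for $1$. The modalities fix $0$ and $\top$, so $\Box^iq_j$ and $\Diamond^ir_j$ have the values of $q_j$ and $r_j$. Hence~(\ref{eq-H}) holds for both $G$ and $\widehat G$. At the world $(0,\varepsilon)$, the left side of $S_n^\Diamond$ is $\{(2n,\varepsilon)\}$ and the right side is $\{(2n,-\varepsilon)\}$. So $S_n^\Diamond$ is false.

At levels $2,\dots,2n-1$ we have $\Diamond^ip=0$ and $\Diamond^iG(p)=\top$. By~(\ref{eq-H}), the other subformulas have values in $Q[\{2,2n\}]$ there. So all of $X_0$ is $(n-2)$-quiet.

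\textbf{Step 3.} The proof of Lemma~\ref{lem-pers} applies, with the modalities in place of $\otimes$.

\textbf{Step 4.} All defining rules of $\IK$ are of the two kinds in Lemma~\ref{lem-transfer}, except the second law in~(\ref{eq-IK}). We verify it for $2$-quiet $\alpha,\beta$. Put $\gamma(v)=\alpha(v)\imp\beta(v)$, computed in $Q$. As the law holds in $Q$ and $Q'$, and $\Box_u$ preserves meets,
\[
(\Diamond\alpha\imp\Box\beta)(u)\le\bigwedge_{v\ge u}\Box_v\gamma(v)
\qquad\text{and}\qquad
(\Box(\alpha\imp\beta))(u)=\bigwedge_{v\ge u}\Box_u\gamma(v).
\]
We show that the two meets are equal. The terms for $v=u$ agree. For the world $v$ one level above $u$, either $\Box_v=\Box_u$, or $v$ has level $n+1$ and $\sigma_n$ fixes $\gamma(v)$. The remaining worlds come in pairs. A pair contributes $\Box_v(c\land\sigma c)$ to the first meet and $\Box_u(c\land\sigma c)$ to the second, and these agree because $c\land\sigma c$ is blank.

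So Lemma~\ref{lem-transfer} holds for $\IK$, and we conclude as in Theorem~\ref{thm-main}.\qed
\end{proof}

\medskip\noindent
\textbf{Concluding Remark:}
For the logics treated here, no bounded level of cut-restriction suffices, whichever finite set of sound rules is chosen. Annotated and labelled calculi, and calculi with arbitrary new connectives, fall outside Definition~\ref{def-calc}. The definition also asks that rules preserve truth in every model, and our proof does not cover rules that are merely admissible. Whether such rules can restore the subformula property remains open.

It also remains to extend Theorem~\ref{thm-class}(a) to other structural rules. The algebras of Step~1 have long sequences of distinct powers, so logics with $a\otimes a=a\otimes a\otimes a$ would need a different construction.

\end{document}
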